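\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\D}{{\mathcal D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{frontmatter}

\title{On the automorphism group of a $q$-analog of the Fano plane\\over an arbitrary finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $q$-analog of the Fano plane is a $q$-Steiner system $S_q[2,3,7]$.
Its existence is undecided for every $q$, and its possible automorphisms have been examined in detail only for $q=2$, largely by computer.
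We treat all prime powers $q$, without a computer.
We prove that the automorphism group is solvable, and that the Sylow $r$-subgroups of its linear part are cyclic for all primes $r$ other than $2$, $7$ and the characteristic.
The linear automorphisms of prime order are restricted to a short list of types.
For $q=2$ we obtain a new condition on the blocks fixed by an involution, but we do not exclude the involution.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sect:intro}
A \emph{$q$-analog of the Fano plane} is a set $\D$ of $3$-dimensional subspaces of $\F_q^7$, called \emph{blocks}, such that every $2$-dimensional subspace lies in exactly one block.
It would be an optimal code for random network coding \cite{KK08}, and it is not known for any $q$ whether it exists.
The first non-trivial $q$-Steiner system was found by prescribing a group of automorphisms \cite{BEO16}, so one would like to know which groups are available here.

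Throughout, $q$ is a power of the prime $p$.
The following result is proved in Section~\ref{sect:group}.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power, let $\D$ be a $q$-analog of the Fano plane, and let $G=\Aut(\D)\cap\PGL(7,q)$.
\begin{enumerate}[(a)]
\item The group $\Aut(\D)$ is solvable.
\item For every odd prime $r\neq p$ the Sylow $r$-subgroups of $G$ are cyclic, except possibly if $r=7$ and $q\equiv1\bmod 7$.
\item If $q\equiv 2\bmod 3$, then $G$ has at most one subgroup of order $3$.
\end{enumerate}
\end{theorem}

In particular, the simple group of order $168$ of the ordinary Fano plane does not act on any $q$-analog, and neither does $G_2(q)$ or $\SL(3,q)$ act non-trivially as a group of automorphisms.

The closest earlier work concerns $q=2$.
Thomas \cite{Tho87} excluded the Singer cycle.
Braun, Kiermaier and Naki\'c \cite{BKN16} showed that the automorphism group is cyclic of order at most $4$, and Kiermaier, Kurz and Wassermann \cite{KKW18} lowered the bound to $2$.
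Both proofs rely on computer searches.
A computer proof that the group is trivial was announced in the preprint \cite{BILR17}, but the later literature \cite{Kur21,Kur26} continues to quote the bound $2$, and we do not use that preprint.
For $q=2$, Theorem~\ref{thm:main} is contained in these results.
For larger $q$, the earlier results known to us concern groups that are transitive on points \cite{MMY95} or on blocks \cite{HL21}.

Theorem~\ref{thm:main} rests on the following description of single automorphisms, proved in Section~\ref{sect:prime}.
The method of counting fixed blocks is taken from \cite[Section~3]{BKN16} and \cite[Section~3]{KKW18}, where the orders $2$ and $3$ are treated for $q=2$.

\begin{theorem}\label{thm:prime}
Let $g\in G$ have prime order $r$.
If $r\neq p$, let $e$ be the multiplicative order of $q$ modulo $r$.
Then either $r=7$, $e=1$ and $g$ is irreducible, or $g$ is represented by a matrix $A$ of order $r$ of one of the following kinds.
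\begin{enumerate}[(a)]
\item $r=p$, and the Jordan blocks of $A$ have sizes $(2,2,2,1)$, $(4,3)$ or $(7)$.
The second case requires $p\geq5$ and the third $p\geq 7$.
\item $e=1$, and the eigenspaces of $A$ have dimensions $(4,3)$, $(2,2,2,1)$ or $(1,1,1,1,1,1,1)$.
\item $e\in\{2,3,4,6,7\}$, and the dimension of the fixed space of $A$ is the remainder of $7$ modulo $e$.
If $e=3$, the minimal polynomial of $A$ has degree $4$.
\end{enumerate}
\end{theorem}

For $q=2$, the involution left open in \cite{KKW18} has Jordan blocks $(2,2,2,1)$.
In Section~\ref{sect:axial} we restrict it further.

\begin{theorem}\label{thm:axial}
Let $q$ be a prime, let $A$ be a unipotent matrix with Jordan blocks $(2,2,2,1)$ which preserves $\D$, and let $I$ be the image of $A-1$.
For every $1$-dimensional subspace $P$ of $I$, the blocks $B\geq P$ with $\dim(B\cap I)=2$ lie in a common $5$-dimensional subspace.
\end{theorem}

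\section{Preliminaries}
\subsection{The design and its fixed blocks}
Let $V=\F_q^7$.
Subspaces of dimension $1$, $2$, $3$, $4$ are called \emph{points}, \emph{lines}, \emph{planes} and \emph{solids}.
The group $\Aut(\D)$ is the stabilizer of $\D$ in $\PGammaL(V)$.
We write $\Gamma$ for the preimage of $G$ in $\GL(V)$.

Two blocks meet in at most a point, so a solid contains at most one block.
The blocks through a point $P$ induce a partition of the points of $V/P$ into lines, the \emph{derived spread} at $P$.
We need the following standard numbers, see \cite[Section~2.2]{Kie22}.

\begin{lemma}\label{lem:numbers}
Every point lies on $q^4+q^2+1$ blocks.
A hyperplane $H$ contains $(q^2+1)(q^3+1)$ blocks, and every point of $H$ lies on $q^2+1$ of them.
A $5$-subspace contains $q^2+1$ blocks.
\end{lemma}

Let $A\in\Gamma$.
The following facts are immediate and will be used without reference.
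The block through an $A$-invariant line is invariant.
A point on two invariant blocks is fixed.
If $P$ is a fixed point, then $A$ preserves the derived spread at $P$, and the spread line through a fixed point of $V/P$ is invariant.
If the order of $A$ is a power of the prime $r$, then the size of an invariant set of blocks is congruent modulo $r$ to the number of invariant blocks in it.

\subsection{Finite groups}
Besides textbook facts, we use the following theorems.
\begin{enumerate}[(G1)]
\item (Thompson \cite[Corollary~1]{Tho68}.)
A non-abelian finite simple group whose proper subgroups are all solvable is $\PSL(3,3)$, a group $\PSL(2,s)$ with $s\neq9$, or a Suzuki group $\Sz(2^k)$ with $k$ an odd prime.
Among these, only the Suzuki groups have order prime to $3$.
\item (Macbeath \cite{Mac69}, Cohen \cite{Coh81}.)
The simple groups $\PSL(2,s)$ with $s\neq 9$ and $\PSL(3,3)$ are generated by an involution and an element of order $3$.
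\item (Dickson, see \cite[Chapter~3, \S6]{Suz82}.)
A finite irreducible subgroup of $\SL(2,\Fbar)$ with no subgroup of index $2$ is conjugate to $\SL(2,p^k)$ with $p^k\geq4$, or $p$ is odd and it is isomorphic to $\SL(2,3)$ or $\SL(2,5)$.
\item The group $\Sz(2^k)$, with $k\geq 3$ odd, has order at least $29120$ and contains a dihedral group of order $2(2^k-1)$ \cite{Suz62}.
Its Schur multiplier is a $2$-group \cite{AG66}.
Its non-trivial irreducible projective representations in odd characteristic have degree at least $8$ \cite{LS74}.
In characteristic $2$, the degrees of its absolutely irreducible representations are powers of $4$ \cite{Ste63}.
\end{enumerate}

We also record a well-known observation.

\begin{lemma}\label{lem:quadratic}
Let $U$ be a finite-dimensional space over an algebraically closed field.
If $U$ is irreducible under two endomorphisms $A$ and $B$ which both satisfy quadratic equations, then $\dim U\leq2$.
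\end{lemma}
\begin{proof}
Let $A^2=aA+a'$ and $B^2=bB+b'$.
Then $AB+BA-bA-aB$ commutes with $A$ and $B$, so it is a scalar.
Hence the algebra generated by $A$ and $B$ is spanned by $1,A,B,AB$.
By Burnside's theorem its dimension is $(\dim U)^2$.
\end{proof}

\section{Automorphisms of prime order}
\label{sect:prime}
In this section we prove Theorem~\ref{thm:prime}.

\begin{lemma}\label{lem:eigen}
Let $A\in\Gamma$ be non-scalar.
Then every eigenspace of $A$ has dimension at most $4$.
If $F$ is an eigenspace of dimension $4$, then $A$ acts on $V/F$ as a scalar.
\end{lemma}
\begin{proof}
Suppose that $A$ is scalar on a $5$-subspace $U$, and let $P$ be a point outside $U$.
The $q^2+1$ blocks through $P$ in the hyperplane $U+P$ meet $U$ in lines, so they are invariant.
Hence $P$ is fixed.
Thus $A$ fixes all points and is scalar, a contradiction.

Now let $S$ be a $5$-subspace containing $F$.
At least one of the $q^2+1$ blocks in $S$ does not lie in $F$.
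It meets $F$ in a line, so it is invariant, and together with $F$ it spans $S$.
So $A$ fixes every point $S/F$ of $V/F$.
\end{proof}

\subsection{Unipotent elements}
\begin{lemma}\label{lem:unipotent}
The Jordan blocks of a unipotent element $A\neq1$ of $\Gamma$ have sizes $(2,2,2,1)$, $(4,3)$ or $(7)$.
For $p=3$, only $(2,2,2,1)$ occurs.
\end{lemma}
\begin{proof}
Put $N=A-1$.
By Lemma~\ref{lem:eigen} there are at most four Jordan blocks.
If there are four, the same lemma gives $N^2=0$, so the sizes are $(2,2,2,1)$.

For a fixed point $P$, let $\bar N$ be the map induced on $V/P$.
An invariant line $L$ of $V/P$ which is not contained in $\ker\bar N$ has $\bar NL$ as its only fixed point.
Therefore:
\begin{itemize}
\item[($*$)] If a point of $\ker\bar N$ is not in the image of $\bar N$, then the line of the derived spread through it is contained in $\ker\bar N$.
\end{itemize}

Suppose that the sizes are $(5,1,1)$, $(4,2,1)$, $(3,3,1)$ or $(3,2,2)$.
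Taking for $P$ the fixed point of a suitable Jordan block, we obtain the sizes $(4,1,1)$ or $(3,2,1)$ on $V/P$.
Then $\ker\bar N$ is a plane with at least $q^2$ points outside the image of $\bar N$.
A plane contains at most one spread line, so ($*$) gives $q^2\leq q+1$, which is false.

For two Jordan blocks choose a basis of vectors $x_i$, $y_j$ with $Nx_i=x_{i-1}$, $Ny_j=y_{j-1}$ and $x_0=y_0=0$.
If the sizes on $V/P$ are $(5,1)$, then ($*$) shows that the preimage of $\ker\bar N$ in $V$ is a block.
For the sizes $(5,2)$, this applies to $P=\langle y_1+cx_1\rangle$ for every $c\in\F_q$.
We obtain $q$ blocks $\langle x_1,y_1,y_2+cx_2\rangle$ through one line, a contradiction.
For the sizes $(6,1)$, it applies to $P=\langle x_1\rangle$, so $\langle x_1,x_2,y_1\rangle$ is a block.
The invariant subspace $\langle x_1,\ldots,x_5\rangle$ contains $q^2+1\equiv1\bmod p$ blocks, hence an invariant one, which can only be $\langle x_1,x_2,x_3\rangle$.
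Again two blocks share a line.

Finally let $p=3$.
For the sizes $(4,3)$ and $(7)$, the element $A^3=1+N^3$ would have six and three Jordan blocks, respectively.
Both have been excluded.
\end{proof}

\subsection{Diagonalizable elements}
Let $A\in\Gamma$ be diagonalizable over $\F_q$, let $P$ be a fixed point, and let $\bar U$ be an eigenspace of $A$ in $V/P$.
Every invariant line is spanned by fixed points.
Therefore:
\begin{itemize}
\item[($**$)] The points of $\bar U$ which are not on a spread line inside $\bar U$ are joined by their spread lines to pairwise distinct fixed points outside $\bar U$.
\end{itemize}

\begin{lemma}\label{lem:diagonal}
The eigenspaces of a non-scalar diagonalizable element $A\in\Gamma$ have dimensions $(4,3)$, $(2,2,2,1)$ or $(1,1,1,1,1,1,1)$.
\end{lemma}
\begin{proof}
Note that $q\geq3$.
Let $U$ be an eigenspace of maximal dimension.
By Lemma~\ref{lem:eigen} we have $\dim U\leq 4$, and $\dim U=4$ gives $(4,3)$.

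Let $\dim U=3$.
Choose $P$ in a largest one of the other eigenspaces.
In $V/P$, the eigenspaces other than the image $\bar U$ of $U$ have dimensions $(2,1)$ or $(1,1,1)$, so they contain at most $q+2$ points.
The plane $\bar U$ contains at most one spread line.
By ($**$) we get $q^2\leq q+2$, contradicting $q\geq3$.

It remains to exclude $(2,2,1,1,1)$ and $(2,1,1,1,1,1)$.
Here $A$ has at least five eigenvalues, so $q>5$.
The block through the line $U$ contains exactly one fixed point outside $U$.
Choose a fixed point $P$ outside this block, lying in the second eigenspace of dimension $2$ if there is one.
Then $\bar U$ is not a spread line, and $V/P$ has exactly four fixed points outside $\bar U$.
Now ($**$) gives $q+1\leq4$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:real}
Let $A\in\Gamma$ be non-scalar, diagonalizable and of odd order, with an eigenspace of dimension at least $3$.
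Then $A$ and $A^{-1}$ have different characteristic polynomials.
\end{corollary}
\begin{proof}
There are two eigenvalues, with multiplicities $4$ and $3$.
If the polynomials were equal, both eigenvalues would be their own inverses.
As the order is odd, both would be $1$.
\end{proof}

\subsection{The remaining elements}
\begin{lemma}\label{lem:nonsplit}
Let $A\in\Gamma$ have prime order $r\neq p$, and suppose that $e\geq2$.
Then $A$ is as in Theorem~\ref{thm:prime}(c).
\end{lemma}
\begin{proof}
Write $V=V_0\oplus W$, where $V_0$ is the fixed space and $W\neq 0$ is a sum of irreducible subspaces of dimension $e$.
Every invariant subspace is the sum of its intersections with $V_0$ and $W$.
Clearly $e\leq7$, and there is nothing to prove for $e\in\{4,6,7\}$.
If $e=5$, then $V_0$ is an invariant line while there is no invariant plane, which is impossible.

Let $e=3$.
By Lemma~\ref{lem:eigen} we have $\dim V_0\neq4$, so $V_0$ is a point and $W=W_1\oplus W_2$ with irreducible planes $W_i$.
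If $W_1$ and $W_2$ are isomorphic, the minimal polynomial has degree $4$.
Otherwise they are the only invariant planes.
Since $r$ divides $q^2+q+1$, the number of blocks in $W$ is $(q^2+1)(q^3+1)\equiv-2q\bmod r$.
So $-2q\equiv0$, $1$ or $2\bmod r$.
As $r\geq7$ and $e=3$, the values $0$ and $2$ are impossible.
The value $1$ gives $0\equiv4(q^2+q+1)\equiv3\bmod r$, which is impossible as well.

Let $e=2$; here we follow the argument of \cite{KKW18} for $q=2$ and $r=3$.
By Lemma~\ref{lem:eigen} we only have to exclude $\dim V_0=3$.
In that case the invariant planes are $V_0$ and the planes $P+L$, with $P$ a point of $V_0$ and $L$ an invariant line of $W$.
The lines of $V_0$ are invariant, so $V_0$ is a block.
Each point $P$ of $V_0$ lies on $q^4+q^2+1\equiv3\bmod r$ blocks, and $r\geq3$.
Hence it lies on at least two blocks of the form $P+L$.
So $W$ contains at least $2(q^2+q+1)$ invariant lines.
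But these lines are pairwise disjoint in the solid $W$, so there are at most $q^2+1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $A\in\Gamma$ represent $g$, so that $A^r=\lambda$ is a scalar.
If $\lambda$ is not an $r$-th power in $\F_q$, then $r$ divides $q-1$ and $X^r-\lambda$ is irreducible.
Then $r$ divides $\dim V=7$, and $g$ is irreducible.
Otherwise we rescale $A$ to have order $r$ and apply Lemmas~\ref{lem:unipotent}, \ref{lem:diagonal} and~\ref{lem:nonsplit}.
The conditions on $p$ hold because an element of order $p$ has no Jordan block of size greater than $p$.
\end{proof}

\section{The automorphism group}
\label{sect:group}
In this section we prove Theorem~\ref{thm:main}, starting with parts (b) and (c).

\subsection{Groups of order $r^2$}
For odd $r$, an $r$-group without a subgroup $C_r\times C_r$ is cyclic.
So Theorem~\ref{thm:main}(b) follows from the next two lemmas.

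\begin{lemma}\label{lem:rank-nonsplit}
If the prime $r\neq p$ does not divide $q-1$, then $G$ has no subgroup $C_r\times C_r$.
\end{lemma}
\begin{proof}
Such a subgroup lifts to a subgroup $E\cong C_r\times C_r$ of $\Gamma$.
The non-trivial irreducible constituents of $V$ under $E$ have dimension $e$, so the fixed space of $E$ has dimension congruent to $7$ modulo $e$.
On a non-trivial constituent, $E$ acts through a cyclic quotient.
An element $A\neq1$ of the kernel has a fixed space of dimension at least $e$, contradicting Lemma~\ref{lem:nonsplit}.
\end{proof}

\begin{lemma}\label{lem:rank-split}
If the odd prime $r\neq7$ divides $q-1$, then $G$ has no subgroup $C_r\times C_r$.
\end{lemma}
\begin{proof}
Suppose that $A,A'\in\Gamma$ are matrices of order $r$ representing generators of such a subgroup.
Their commutator is a scalar of determinant $1$ whose order divides $r$, so it is trivial.
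Thus $A$ and $A'$ have a common eigenbasis.
Fix a primitive $r$-th root of unity $\zeta$, and give a basis vector with eigenvalues $\zeta^a$ and $\zeta^b$ the \emph{weight} $(a,b)\in\F_r^2$.
The eigenspaces of a non-scalar element $A^iA'^j$ correspond to the level sets of the linear form $ia+jb$.
By Lemma~\ref{lem:diagonal}, every parallel class of lines of the affine plane $\F_r^2$ therefore divides the seven weights, counted with multiplicity, according to one of the patterns $(4,3)$, $(2,2,2,1)$, $(1,\ldots,1)$.

\emph{Step 1: The pattern $(4,3)$ does not occur.}
Suppose that it occurs in two directions.
In suitable affine coordinates $X,Y$ all weights lie in $\{0,1\}^2$.
They are not collinear, so at least three of these four points occur.
Then $X+Y$ or $X-Y$ takes exactly three values, which fits none of the patterns.

Suppose that it occurs in just one direction, with parts $S_1$ of size $4$ and $S_2$ of size $3$.
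For all $u\in S_1$ and $v\in S_2$, the direction of $u-v$ has the pattern $(2,2,2,1)$.
So the seven weights are distinct, and each of the four parts in this direction contains a member of $S_1$.
Hence $v'+(u-v)\in S_1$ for all $v'\in S_2$.
Thus $S_1$ is invariant under a non-zero translation $v'-v$, and $r$ divides $4$, a contradiction.

So the weights are distinct, no three are collinear, and the $21$ pairs of weights fall into seven \emph{classes} of three parallel pairs.
We identify the weights with the corresponding points of $V$, and the pairs with the lines they span.
The block through a pair is invariant under $A$ and $A'$, so it contains exactly one further weight, which we call the \emph{apex} of the pair.
These blocks turn the weights into an ordinary Fano plane.
In particular, every weight is the apex of three pairs.

\emph{Step 2: Let $\{U_1,U_2,U_3\}$ be a class and $P_0$ the weight missed by it. Then one of the following holds.}
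\begin{itemize}
\item[($\alpha$)] All three pairs have apex $P_0$.
\item[($\beta$)] After renumbering, $U_3$ has apex $P_0$, and $U_1,U_2$ have a common apex which belongs to $U_3$.
\end{itemize}
Indeed, $U_1,U_2,U_3,P_0$ are the eigenspaces of some $A^iA'^j$.
Let $Q_k$ be the apex of $U_k$.
If ($\alpha$) fails, we may assume $Q_1\leq U_3$.
In $V/Q_1$ the image of $U_1$ is a spread line, and there are only two fixed points outside the images of $U_1$ and $U_2$.
By ($**$), the image of $U_2$ is a spread line too, so $Q_2=Q_1$.
By the same argument, $Q_3\leq U_1$ would give $Q_2=Q_3$, and $Q_3\leq U_2$ would give $Q_1=Q_3$.
Both are absurd, so $Q_3=P_0$.

Each class thus contains two pairs with a common apex, and different classes give different apexes.
As there are seven classes, we conclude:
\begin{itemize}
\item[($\dagger$)] Every weight is the apex of two parallel pairs.
\end{itemize}

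\emph{Step 3: The contradiction.}
Since $r$ is odd, the diagonals of a parallelogram in $\F_r^2$ are not parallel.
If all classes were of kind ($\alpha$), the four weights off a line of the Fano plane would violate this.
So there is a class of kind ($\beta$).
Write it as $\{w_1w_2,\,w_3w_4,\,xz\}$, where $x$ is the apex of the first two pairs and the missing weight $y$ is the apex of $xz$.
Number the $w_i$ so that $w_1w_3$ and $w_2w_4$ have apex $y$; then $w_1w_4$ and $w_2w_3$ have apex $z$.

By ($\dagger$) for $y$, the pairs $w_1w_3$ and $w_2w_4$ are parallel.
So the $w_i$ form a parallelogram with diagonals $w_1w_4$ and $w_2w_3$.
By ($\dagger$) for $z$, the pair $xy$ is parallel to one of these, and by symmetry we may assume that it is $w_2w_3$.
The third pair in the class of $w_1w_3$ and $w_2w_4$ is then neither $xz$ nor $xy$, so it is $yz$.
In suitable coordinates $X,Y$ we therefore have
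\begin{gather*}
w_1=(0,0),\quad w_2=(1,0),\quad w_3=(0,1),\quad w_4=(1,1),\\
z=(s,t),\quad x=(s+c,t),\quad y=(s,t+c).
\end{gather*}
The class of $w_1w_4$ contains no other pair with apex $z$.
So it is of kind ($\beta$) and misses $z$.
It does not contain $w_2w_3$, so its other two pairs join $\{x,y\}$ to $\{w_2,w_3\}$.
Comparing the values of $X-Y$ gives $\{s-t+c,\,s-t-c\}=\{1,-1\}$, whence $s=t$.
Thus $z$, $w_1$ and $w_4$ are collinear, a contradiction.
\end{proof}

\subsection{Subgroups of order $3$}
The next lemma is equivalent to Theorem~\ref{thm:main}(c), since $3$ does not divide $q-1$.
In the terminology of \cite{Kie22}, its proof begins by showing that the fixed point of an element of order $3$ is an $\alpha$-point and that its invariant $5$-subspaces are $\beta$-flats.
For $q=2$ the first fact is in \cite{KKW18}.

\begin{lemma}\label{lem:three}
If $q\equiv2\bmod3$, then $\Gamma$ has at most one subgroup of order $3$.
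\end{lemma}
\begin{proof}
Let $A\in\Gamma$ have order $3$.
By Lemma~\ref{lem:nonsplit}, $V=P_A\oplus W$, where $P_A$ is the only fixed point and $A^2+A+1=0$ on $W$.
So $A$ makes $W\cong V/P_A$ a $3$-dimensional space over $\F_{q^2}$, and every invariant subspace of odd dimension contains $P_A$.
In particular, the blocks through the $q^4+q^2+1$ invariant lines of $W$ contain $P_A$.
Hence the derived spread at $P_A$ consists of the $1$-dimensional $\F_{q^2}$-subspaces of $V/P_A$.
It follows that all $q^2+1$ blocks in an invariant $5$-subspace pass through $P_A$.

Suppose that $A$ and $A'$ generate different subgroups of order $3$, and choose them so that $K=\langle A,A'\rangle$ is as small as possible.

Assume first that $P_A=P_{A'}$.
Then $A'$ preserves every $1$-dimensional $\F_{q^2}$-subspace of $V/P_A$, so it acts there as a scalar from $\F_{q^2}$, that is, as $A^{\pm1}$.
Thus $A'A^{\mp1}$ is trivial on $V/P_A$ and has a fixed space of dimension at least $6$.
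By Lemma~\ref{lem:eigen} it is the identity, a contradiction.

So $P_A\neq P_{A'}$, and the block $B$ through both points is $K$-invariant.
No $5$-subspace is $K$-invariant, since all its blocks would contain the line $P_A+P_{A'}$.
The $A$-invariant subspaces of $Y=V/B$ have even dimension.
Hence $K$ is irreducible on the $4$-dimensional space $Y$.
Let $\bar K$ be the group induced on $Y$.
Every element of order $3$ in $K$ has its fixed point in $B$ and so acts non-trivially on $Y$.
Thus the kernel of $K\to\bar K$ has order prime to $3$.
By the minimality of $K$, no proper subgroup of $\bar K$ has two subgroups of order $3$.

Over $\Fbar$, the module $Y$ is the direct sum of the $d$ distinct Galois conjugates of an irreducible module $U$, where $\F_{q^d}$ is the field generated over $\F_q$ by the traces on $U$ \cite[Theorem~9.21]{Isa76}.
The group $\bar K$ is faithful on $U$, and $\dim U\leq2$ by Lemma~\ref{lem:quadratic}.
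If $\dim U=1$, the traces are cube roots of unity, so $d\leq2$, contradicting $d\dim U=4$.
Therefore $\dim U=d=2$.
By irreducibility neither $A$ nor $A'$ is scalar on $U$, so both have the two primitive cube roots of unity as eigenvalues.
Thus $\bar K\leq\SL(U)$, and (G3) applies.

The groups $\SL(2,5)$ and $\SL(2,p^k)$ with $p\geq5$ have a proper subgroup $\SL(2,3)$.
The groups $\SL(2,2^k)$ with $k$ even have a proper subgroup $A_4$.
These subgroups have four subgroups of order $3$, so just two cases remain.
If $\bar K\cong\SL(2,3)$, all element orders divide $4$ or $6$, and the traces lie in $\F_p$.
If $\bar K$ is conjugate to $\SL(2,2^k)$ with $k$ odd, the traces form the subfield $\F_{2^k}$ of $\F_{q^2}$, which lies in $\F_q$ because $k$ is odd.
In both cases $d=1$, a contradiction.
\end{proof}

\subsection{Non-solvable groups}
The quotient $\Aut(\D)/G$ embeds in the cyclic group $\Aut(\F_q)$.
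So for Theorem~\ref{thm:main}(a) it suffices to show that $\Gamma$ is solvable.
Suppose that it is not, and let $M$ be a minimal non-solvable subgroup of $\Gamma$.

Then $M$ is perfect.
So $M\leq\SL(V)$, and the scalars in $M$ form a group of order $1$ or $7$.
Every proper normal subgroup of $M$ lies in the Frattini subgroup $R$, since otherwise $M$ would be the product of a solvable normal subgroup and a solvable maximal subgroup.
The group $R$ is nilpotent, and $S=M/R$ is one of the groups in (G1).
Below, \emph{factor} means a composition factor of the $M$-module $V\otimes\Fbar$.
The factors of dimension $1$ are trivial, and at least one factor has larger dimension.
The subgroup $O$ acting trivially on all factors is a normal $p$-subgroup, so $O\leq R$.

\begin{lemma}\label{lem:suzuki}
The group $S$ is a Suzuki group.
\end{lemma}
\begin{proof}
Suppose not, so that $3$ divides $\#S$.

First let $p\neq3$.
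A Sylow $3$-subgroup of $M$ embeds in $G$, so it is cyclic by Theorem~\ref{thm:main}(b).
The perfect group $M$ has no normal $3$-complement.
By Burnside's transfer theorem, some element of $M$ induces on this Sylow subgroup a non-trivial automorphism of order prime to $3$, which must be the inversion.
So $M$ contains an element $A$ of order $3$ which is conjugate in $M$ to $A^{-1}$.
If $q\equiv1\bmod3$, then $A$ is diagonalizable with at most three eigenvalues, contradicting Corollary~\ref{cor:real}.
If $q\equiv2\bmod3$, then $\langle A\rangle$ is normal in $M$ by Lemma~\ref{lem:three}.
So $M$ has a quotient of order $2$, again a contradiction.

Now let $p=3$.
By (G2), $S$ is generated by an involution $a$ and an element $b$ of order $3$.
The subgroup $\langle b,aba\rangle$ has index at most $2$, so it equals $S$.
Hence $M$ is generated by two $3$-elements $A$ and $A'$.
By Lemma~\ref{lem:unipotent} we have $(A-1)^2=(A'-1)^2=0$.
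By Lemma~\ref{lem:quadratic}, all factors have dimension at most $2$.
Let $W_1,\ldots,W_m$ be those of dimension $2$.
By (G3), the image of $M$ in $\PSL(W_i)$ is simple, so the kernel of $M\to\PSL(W_i)$ is $R$.

Choose a $2$-element $C\in M$ whose image in $S$ is an involution, and put $T=C^2$.
On each $W_i$, the element $C$ is non-scalar and $T=\pm1$.
The only involution of $\SL(W_i)$ is $-1$, so $T=-1$ on every $W_i$.
Being a $2$-element, $T$ is therefore an involution, with eigenspaces $V_-$ and $V_+$ of dimensions $2m$ and $7-2m$.
Lemma~\ref{lem:eigen} gives $m=2$.

The element $T$ is central modulo $O$, and $\langle T\rangle$ is a Sylow $2$-subgroup of the normal subgroup $O\langle T\rangle$.
The Frattini argument gives $M=O\,C_M(T)$, so $T$ is central in $M$.
Thus $V_+$ and $V_-$ are $M$-invariant.
All composition factors of $V_+$ are trivial, so the perfect group $M$ acts trivially on $V_+$.
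Since $(A-1)^2=0$, the element $A$ also fixes a line of $V_-$ elementwise.
Its fixed space has dimension at least $3+2=5$, contradicting Lemma~\ref{lem:eigen}.
\end{proof}

\begin{lemma}\label{lem:notsuzuki}
The group $S$ is not a Suzuki group.
\end{lemma}
\begin{proof}
Suppose that $S=\Sz(2^k)$.
By (G4), every homomorphism from $M$ to a group of order less than $29120$ is trivial.
Let $W$ be a non-trivial factor, and let $\bar M$ and $\bar R$ be the images of $M$ and $R$ in $\GL(W)$.

We first show that $\bar R$ consists of scalars, by a standard argument from Clifford theory (compare \cite{FT78}).
For any normal subgroup of $\bar M$, the group $M$ transitively permutes the homogeneous components of $W$.
There are at most $7$ of them and $7!<29120$, so there is only one.
In particular, abelian normal subgroups of $\bar M$ consist of scalars.

By irreducibility, the nilpotent group $\bar R$ has order prime to $p$.
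Let $E$ be its second center.
Then $Z(E)$ consists of scalars, and $E$ has class at most $2$ and a faithful irreducible representation of degree $d\leq7$.
So $E/Z(E)$ is abelian of order $d^2$ \cite[Theorem~2.31]{Isa76}.
An abelian group of order $1,4,9,16,25,36$ or $49$ has at most $\#\GL(4,2)=20160$ automorphisms.
Hence $M$ acts trivially on $E/Z(E)$.
For $x\in E$, the map $m\mapsto[x,m]$ is then a homomorphism from the perfect group $\bar M$ to the scalars, so it is trivial.
Thus the second center of $\bar R$ equals its center.
So $\bar R$ is abelian and consists of scalars.

Now $W$ is a non-trivial projective representation of $S$ of degree at most $7$.
By (G4) we have $p=2$.
The group $\bar M$ is a perfect central extension of $S$ by a group of odd order, so $\bar M\cong S$ and $\dim W=4$, again by (G4).
This applies to every non-trivial factor.
So the factors are $W$ and three trivial ones, and $M/O\cong S$.

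Let $r$ be a prime divisor of $2^k-1$.
By (G4), $S$ contains an element of order $r$ which is conjugate to its inverse.
Lift it to an element $A\in M$ of order $r$.
Then $A$ and $A^{-1}$ have the same characteristic polynomial, and the fixed space of $A$ has dimension at least $3$.
As $q$ is a power of $2$, we have $q^k\equiv1\bmod r$, so $e$ is odd.
By Lemma~\ref{lem:nonsplit}, an odd value $e>1$ only allows a fixed space of dimension at most $1$.
So $e=1$ and $A$ is diagonalizable, contradicting Corollary~\ref{cor:real}.
\end{proof}

Lemmas~\ref{lem:suzuki} and~\ref{lem:notsuzuki} contradict each other, so $\Gamma$ is solvable.
This completes the proof of Theorem~\ref{thm:main}.

\section{Automorphisms with Jordan blocks $(2,2,2,1)$}
\label{sect:axial}
The first paragraph of the following proof extends the count of fixed blocks in \cite[Section~3]{BKN16}.
The last step is a summation argument in the spirit of Hall and Paige \cite{HP55}.

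\begin{proof}[Proof of Theorem~\ref{thm:axial}]
Put $N=A-1$ and $F=\ker N$, so that the plane $I$ lies in the solid $F$.
An invariant block $B\not\leq F$ meets $F$ in a line, and $NB$ is a point of $B\cap I$, which we call its \emph{center}.
For a point $P$ of $I$, let $S_P$ be the $5$-subspace $N^{-1}(P)$.
The blocks with center $P$ lie in $S_P$.
Every $x\in S_P\setminus F$ lies on the invariant line $\langle x\rangle+P$, and so on exactly one block with center $P$.
Hence there are $q^2$ blocks with center $P$.
Altogether, the blocks with a center cover $q^2(q^2+q+1)$ of the $(q^2+1)(q^2+q+1)$ lines of $F$.
Any remaining line lies in an invariant block without a center, so $F$ contains a block $B_0$.

If $B_0=I$, no block meets $I$ in just a line and there is nothing to prove.
Otherwise $L_0=B_0\cap I$ is a line.
For a point $P_0$ of $L_0$, exactly $q^2$ lines of $F$ through $P_0$ are not in $B_0$.
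These must be the lines cut out by the $q^2$ blocks with center $P_0$.
So all blocks meeting $I$ in a line through $P_0$ lie in $S_{P_0}$, which proves the claim for the points of $L_0$.

Now let $P$ be a point of $I$ outside $L_0$.
For each point $P_0$ of $L_0$, the block $B(P_0)$ through the line $P+P_0$ has center $P_0$.
These are the $q+1$ blocks in question.
Put $\Sigma=S_P/P$ and $Y=V/S_P$, and let $\bar N\colon Y\to I/P$ be the isomorphism induced by $N$.
The derived spread at $P$ consists of three kinds of lines.
\begin{itemize}
\item The $q^2$ blocks with center $P$ give lines covering all points of $\Sigma$ outside $I/P$.
\item Each line $B(P_0)/P$ meets $\Sigma$ in the point $(P+P_0)/P$, and projects onto the preimage of this point under $\bar N$.
\item All other lines are disjoint from $\Sigma$, so they are the images of linear sections $T\colon Y\to V/P$ of the projection onto $Y$.
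\end{itemize}
The automorphism $A$ maps a section $T$ to $T+\bar N$.
As $q$ is prime, the sections fall into orbits of length $q$.
The composition $\tilde T\colon Y\to V/I$ of $T$ with the natural projection is constant on each orbit.
Let $\mathcal T$ be a set of orbit representatives.

Fix a non-zero vector $y\in Y$.
Of the $q^4$ vectors of $V/P$ above $y$, exactly $q$ lie on a line of the second kind.
They form a coset of $\langle\bar Ny\rangle$, so they have a common image $\xi(y)$ in $V/I$.
Each of the other vectors equals $T(y)$ for exactly one section $T$.
Every vector of $V/I$ above $y$ has $q^2$ preimages in $V/P$.
So as $T$ runs through $\mathcal T$, the value $\tilde T(y)$ equals $\xi(y)$ exactly $q-1$ times, and equals every other vector above $y$ exactly $q$ times.
Therefore
\[
\xi(y)=-\sum_{T\in\mathcal T}\tilde T(y).
\]
The right-hand side is linear in $y$, so the vectors $\xi(y)$ span a line of $V/I$.
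Its preimage in $V$ is a $5$-subspace containing all the blocks $B(P_0)$.
\end{proof}

\begin{remark}
For $q=2$ the condition does not follow from covering the invariant lines.
Fix $B_0\neq I$.
For each of the seven points $P$ of $I$, the blocks with center $P$ correspond to one of the $8$ spreads of the solid $S_P/P$ through a prescribed line.
This line is $B_0/P$ if $P\leq L_0$, and $I/P$ otherwise.
All $8^7$ choices cover every invariant line exactly once and no line twice.

For $P\not\leq L_0$, Theorem~\ref{thm:axial} says that the three non-zero vectors of $V/I$ determined by the blocks $B(P_0)$ sum to zero.
Pick one $P_0\leq L_0$ and a vector $f\in B_0\setminus I$, and apply to the spread at $P_0$ the transvection which fixes $F$ and adds $f$ to the other vectors of $S_{P_0}$.
This changes the sum by $f+I\neq0$.
So at least half of the $8^7$ configurations cannot be completed to an $A$-invariant design.
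\end{remark}

\section{Conclusion}
Over every finite field, a $q$-analog of the Fano plane has a solvable automorphism group, and its linear automorphisms of prime order are of very few types.
For $q=3$, for example, Theorems~\ref{thm:main} and~\ref{thm:prime} show that the part of $\#\Aut(\D)$ prime to $6$ divides $5\cdot7\cdot13\cdot1093$.

These results fall short of the statement one would most like to have, namely that $\Aut(\D)$ is always trivial.
We have not proved this for any $q$.
For $q=2$, Theorem~\ref{thm:prime} leaves one class of subgroups for each of the orders $2$, $3$, $5$, $7$ and $127$.
The last four were eliminated in \cite{Tho87,BKN16,KKW18}, the orders $3$, $5$ and $7$ by long searches.
Theorem~\ref{thm:axial} narrows down the first without eliminating it.
The existence of $\D$ remains open for all $q$.

\end{document}
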